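\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title[Efficient presentations of $\PSL_2(q)$]{Efficient presentations of $\PSL_2(q)$ over fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd integer $e\geq 3$ and every sufficiently large prime $p$ the simple group $\PSL_2(p^e)$ is shown to have a presentation with three generators and four relations, so that it is efficient. For $e=3$ this holds for all $p\geq 11$. Moreover $\SL_2(q)$ has deficiency at least $-1$ for every prime power $q\geq 4$ with $q\not\equiv 1\pmod 4$.
\end{abstract}

\maketitle

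\section{Introduction}

This paper is about the number of relations needed to define the groups $\PSL_2(q)$ and $\SL_2(q)$ when $q=p^e$ is not a prime. The deficiency $\df(G)$ of a finite group $G$ is the largest value of $|S|-|R|$ over its finite presentations $\langle S\mid R\rangle$. Schur showed that $\df(G)\leq -r$, where $r$ is the minimal number of generators of the multiplier $H_2(G,\mathbb Z)$, and $G$ is called efficient if equality holds. For odd $q\geq 5$ the multiplier of $\PSL_2(q)$ is cyclic and non-trivial, so this group is efficient exactly when its deficiency is $-1$.

For primes $p\geq 5$ Sunday proved that $\PSL_2(p)$ is efficient \cite{Sun}, and Campbell and Robertson did the same for $\SL_2(p)$ \cite{CR}. Sunday's theorem led to the question whether all finite simple groups are efficient, and first of all the other groups $\PSL_2(q)$. Williams obtained presentations of $\PSL_2(q)$ of deficiency $-6$ for odd $q$, and of deficiency $-4$ for $q\equiv 3\pmod 4$ \cite{Wms}. The problem was studied further by Campbell, Robertson and Williams \cite{CRW}, who proved that $\df(\SL_2(2^e))\geq -2$ and settled some individual cases. Guralnick, Kantor, Kassabov and Lubotzky gave presentations of $\SL_2(q)$ and $\PSL_2(q)$ with three generators and at most nine relations \cite{GKKL1}. They noted in \cite{GKKL2} that the groups $\PSL_2(p)$ were the only infinite family of simple groups known to be efficient. Many small simple groups have been shown to be efficient by computer, see \cite{CHRR}. Our first result answers the question in every odd degree, apart from finitely many characteristics.

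\medskip
{\bf Theorem A1} {\it For every odd integer $e\geq 3$ there is a number $p_0(e)$ such that for all primes $p\geq p_0(e)$ the group $\PSL_2(p^e)$ has a presentation with three generators and four relations. In particular it is efficient. One can take $p_0(3)=11$.}

\medskip
No congruence condition on $p$ is needed, but the case we have chiefly in mind is $q\equiv 3\pmod 4$, where $e$ is necessarily odd. Theorem A1 comes from an explicit presentation, which adds one generator and two relations to a presentation of $\SL_2(p)$. Put
$$
u(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad
d(r)=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

\medskip
{\bf Theorem A2} {\it Let $q=p^e$ with $p\geq 11$ and $e$ odd, and let $\lambda$ be a primitive element of $\F_q$. Put $j=(q-1)/(p-1)$ and $g=\lambda^j\in\F_p$. Suppose that $k>l\geq 1$ are coprime, that $\alpha,\beta$ are integers prime to $p$, and that in $\F_p[X]$
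\begin{equation}\label{gcd}
\gcd(X^k-\beta X^l-\alpha,\ X^j-g^2)\ \hbox{ is the minimal polynomial of }\lambda^2 .
\end{equation}
Let $\langle S\mid R\rangle$ be a presentation of $\SL_2(p)$, and let $x,y,t$ be words in $S$ that represent $w,u(1),d(g)$. Then
$$
\PSL_2(q)\simeq\big\langle S,h\ \big|\ R,\ \ h^j=t,\ \ h^kyh^{-k}=y^{\alpha}\,(hx)^2\,h^ly^{\beta}h^{-l}\big\rangle .
$$}

\medskip
The last relation does the work of three. Its conjugates under the powers of $t$ force $(hx)^2=1$ and $[y,h^lyh^{-l}]=1$, and what remains is a three-term relation between conjugates of $y$. That relation makes conjugation by $h^k$ an ascending endomorphism, along which the one commutator relation spreads to the whole unipotent subgroup. This last step is Baumslag's \cite{Bau}, and it was already used for $\SL_2(q)$ in \cite{CRW} and \cite{GKKL1}. The new step is the first one, Lemma \ref{key}.

We cannot prove that (\ref{gcd}) can be satisfied when $p$ is small compared with $e$. The next result needs neither this condition nor a bound on $p$.

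\medskip
{\bf Theorem B} {\it Let $q\geq 4$ be a prime power with $q\not\equiv 1\pmod 4$. Then $\SL_2(q)$ has a presentation with three generators and four relations.}

\medskip
Factoring out the centre takes one more relation, so we obtain the following.

\medskip
{\bf Corollary C} {\it If $q\equiv 3\pmod 4$ and $q\geq 7$, then $\df(\PSL_2(q))$ is $-1$ or $-2$. If $q\geq 4$ is even, then $\df(\PSL_2(q))$ is $0$ or $-1$.}

\medskip
Wilson conjectured that the universal cover of every non-abelian finite simple group has a presentation with two generators and two relations \cite{Wil}. The deficiency in Theorem B is one less than this conjecture predicts. Likewise, for the groups of Corollary C that are not covered by Theorem A2 we fall one relation short of proving efficiency.

\section{Preliminaries on $\SL_2(q)$}

From now on $q=p^e\geq 4$, and either $p=2$ or $e$ is odd. We denote by $\lambda$ a primitive element of $\F_q$, and we put $\tau=\lambda^2$. The order of $\tau$ is $n=(q-1)/\gcd(2,q-1)$, and $|\PSL_2(q)|=q(q+1)n$. Our assumption on $q$ gives $\F_p(\tau)=\F_q$. Let $m\in\mathbb Z[X]$ be a monic lift of the minimal polynomial of $\tau$ over $\F_p$.

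In $\SL_2(q)$ we have $w^2=d(-1)$, the element $w$ inverts every $d(r)$, and $d(r)u(s)d(r)^{-1}=u(r^2s)$. Furthermore
\begin{equation}\label{bruhat}
w\,u(r)\,w^{-1}=u(-r^{-1})\,d(r^{-1})\,w\,u(-r^{-1})\qquad\hbox{for }r\neq 0 .
\end{equation}
The matrices $u(r)$ and $w$ generate $\SL_2(q)$. For odd $q\geq 5$ with $q\neq 9$ the group $\SL_2(q)$ is the universal central extension of $\PSL_2(q)$ \cite[V.25.7]{Hup}.

\begin{theorem}\label{base}\cite{CR}
For every odd prime $p$ the group $\SL_2(p)$ has a presentation with two generators and two relations.
\end{theorem}

Our groups will contain a distinguished element $h$. For any element $y$ and any polynomial $f=\sum f_iX^i\in\mathbb Z[X]$ we write
$$
y_i=h^iyh^{-i},\qquad y^{[f]}=y_0^{f_0}y_1^{f_1}y_2^{f_2}\cdots .
$$
We also use $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The following lemma is the usual count of Bruhat cells.

\begin{lemma}\label{recognition}
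Let $\Gamma$ be a group generated by $x,y,h$, and let $\pi:\Gamma\to\PSL_2(q)$ be a homomorphism that sends them to the images of $w,u(1),d(\lambda)$. Put $U=\langle y_i: i\in\mathbb Z\rangle$ and $B=U\langle h\rangle$. Suppose that

a) $x^2=(hx)^2=h^n=1$;

b) $U$ is abelian and $y^p=y^{[m]}=1$;

c) every coset of $\langle\tau\rangle$ in $\F_q^\times$ contains an element $r\in\F_p^\times$ with $xy^rx\in BxU$.

\noindent Then $\pi$ is an isomorphism.
\end{lemma}

\begin{proof}
By b) there is an epimorphism $r\mapsto y(r)$ from the additive group of $\F_q$ to $U$ with $y(\tau^i)=y_i$. Hence $|U|\leq q$ and $|B|\leq qn$. Since $x$ inverts $h$, we have $BxU=BxB$ and
$$
x\,y(\tau^ir)\,x=h^{-i}\,x\,y(r)\,x\,h^i .
$$
So c) gives $xUx\subseteq B\cup BxU$. Thus $B\cup BxU$ is stable under right multiplication by $B$ and by $x$, and it is the whole of $\Gamma$. Therefore $|\Gamma|\leq qn(1+q)=|\PSL_2(q)|$. Finally $\pi$ is onto, as its image contains the images of $w$ and of all $u(r)$.
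\end{proof}

\section{Preliminaries on finite fields}

We need special cases of two theorems on primitive elements.

\begin{theorem}\label{cohen}\cite{Coh}
For every prime $p$ the field $\F_{p^3}$ has a primitive element of trace zero over $\F_p$.
\end{theorem}

\begin{theorem}\label{bcst}\cite[Thm.~1]{BCST}
Let $q=27$ or $q>211$, and let $Q\in\F_q[X]$ be a quadratic polynomial with non-zero discriminant. Then there is a primitive element $\lambda\in\F_q$ such that $Q(\lambda)$ is primitive too.
\end{theorem}

The next lemma is a standard application of Weil's bound, and we claim no novelty for it. For the sheaves and estimates that are used see \cite{Del}.

\begin{lemma}\label{trinomial}
Fix $e\geq 3$. For every sufficiently large prime $p$ the field $\F_{p^e}$ has a primitive element whose minimal polynomial over $\F_p$ has the form $X^e+X+b$.
\end{lemma}

\begin{proof}
Let $p>e$ and $q=p^e$. The polynomial $X^e+X$ has $e-1$ simple critical points $\xi$, and its critical values $(1-1/e)\xi$ are distinct and non-zero. Hence the Galois group of $X^e+X+b$ over $\overline{\F}_p(b)$ is transitive and generated by transpositions, so it is $S_e$ (see \cite[Section~4.4]{Ser}). Let $A$ be the open subset of the $b$-line on which $b\neq 0$ and $X^e+X+b$ is separable. It is the complement of $e+1$ points in the projective line.

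Let $V$ be the Weil restriction of the multiplicative group from $\F_q$ to $\F_p$, so that $V(\F_p)=\F_q^\times$. Over $\overline{\F}_p$ it is a split torus with coordinates $z_1,\ldots,z_e$, and the characteristic polynomial of a point is $\prod(X-z_i)$. Let $D\subset V$ be the curve of points with characteristic polynomial $X^e+X+b$, where $b\in A$. It is defined over $\F_p$, and it is a tame, geometrically connected \'etale cover of $A$ of degree $e!$. So its Euler characteristic is $-(e-1)e!$. With $c=e\cdot e!$, Weil's bound gives $|D(\F_p)|\geq p-c\sqrt p$.

A character $\chi\neq 1$ of $\F_q^\times$ is the trace function of a tame sheaf of rank one on $V$, obtained from the Lang torsor. Over $\overline{\F}_p$ this torsor is the Kummer cover
$$
v^{q-1}=z_1z_2^{p}\cdots z_e^{p^{e-1}},
$$
for a suitable numbering of the coordinates. Consider a point above $b=0$ on the smooth completion of $D$. There one $z_i$ has a simple zero and the others are units, so the Kummer cover is totally ramified. Thus the sheaf is geometrically non-trivial on $D$. Its compactly supported cohomology is then concentrated in degree one and has dimension $(e-1)e!$. It follows that
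$$
\Big|\sum_{z\in D(\F_p)}\chi(z)\Big|\leq c\sqrt p .
$$

Let $\omega$ be the number of prime divisors of $q-1$. The number of primitive elements in $D(\F_p)$ is
$$
\frac{\varphi(q-1)}{q-1}\sum_{r\mid q-1}\frac{\mu(r)}{\varphi(r)}\sum_{\chi\ {\rm of\ order}\ r}\ \sum_{z\in D(\F_p)}\chi(z)\ \geq\ \frac{\varphi(q-1)}{q-1}\big(p-2^{\omega}c\sqrt p\big).
$$
For fixed $e$ the divisor bound gives $2^\omega=O(p^{1/4})$, so this number is positive for large $p$. The characteristic polynomial of a primitive element is its minimal polynomial.
\end{proof}

\section{Preliminaries on metabelian groups}

The following is Baumslag's argument \cite{Bau}, in the form that we need.

\begin{lemma}\label{ascending}
Let $y,h$ be elements of a group, let $k,l$ be coprime positive integers, and let $\alpha,\beta$ be integers with $\langle y^\alpha\rangle=\langle y^\beta\rangle=\langle y\rangle$. If
$$
[y_0,y_l]=1\quad\hbox{and}\quad y_k=y_0^\alpha y_l^\beta,
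$$
then all the elements $y_i$ commute.
\end{lemma}

\begin{proof}
Suppose, for some $r\geq 1$, that $y_{il}$ and $y_{i'l}$ commute whenever $|i-i'|\leq r$. This holds for $r=1$. Conjugating $[y_0,y_{rl}]=1$ by $h^k$, we find that $y_0^\alpha y_l^\beta$ commutes with $y_{rl}^\alpha y_{(r+1)l}^\beta$. Now $y_l$ commutes with $y_{rl}$ and $y_{(r+1)l}$, and $y_0$ commutes with $y_{rl}$. Hence $y_0^\alpha$ commutes with $y_{(r+1)l}^\beta$, and the assumption holds for $r+1$. So $L=\langle y_{il}:i\in\mathbb Z\rangle$ is abelian.

We have $h^kLh^{-k}\leq L$. Therefore the groups $h^{-sk}Lh^{sk}$, for $s\geq 0$, form an ascending chain, and their union is abelian. It contains every $y_{il-sk}$, and every integer is of the form $il-sk$ with $s\geq 0$.
\end{proof}

\section{A lemma on three elements of order $p$}

\begin{lemma}\label{key}
Let $p\geq 11$ be a prime and $g$ a primitive root modulo $p$. Let $a,b,c,\delta,t$ be elements of a group such that $a^p=b^p=c^p=1$ and
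$$
tat^{-1}=a^{g^2},\qquad tbt^{-1}=b^{g^2},\qquad tct^{-1}=c^{g^2},\qquad t\delta t^{-1}=\delta .
$$
If $c=a\delta b$, then $\delta=1$ and $[a,b]=1$.
\end{lemma}

\begin{proof}
Conjugation by the powers of $t$ gives $c^\mu=a^\mu\delta b^\mu$ for every non-zero square $\mu\in\F_p$. Put $\tilde b=\delta b\delta^{-1}$. For two non-zero squares $\mu,\nu$ we obtain
\begin{equation}\label{difference}
c^{\mu-\nu}=(a^\mu\delta b^\mu)(a^\nu\delta b^\nu)^{-1}=a^\mu\,\tilde b^{\mu-\nu}a^{-\nu}.
\end{equation}
There are $(p-1)(p-3)/4$ ordered pairs of distinct non-zero squares, and this exceeds $p-1$ because $p>7$. So two different pairs $(\mu,\nu)$ and $(\mu',\nu')$ have the same difference $r\neq 0$. Then $s=\mu-\mu'=\nu-\nu'$ is non-zero. Comparing the two instances of (\ref{difference}) gives
$$
a^s\,\tilde b^r=\tilde b^r a^s .
$$
Hence $a$ commutes with $\tilde b$, and (\ref{difference}) becomes $c^r=(a\tilde b)^r$. Both $c$ and $a\tilde b$ have order dividing $p$, so $c=a\tilde b$. On the other hand $c=a\delta b=a\tilde b\,\delta$. Thus $\delta=1$ and $\tilde b=b$.
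\end{proof}

\section{Proof of Theorem A2}

Let $\Gamma$ be the group given by the presentation. It is generated by $x,y,h$, and every relation that holds between $w,u(1),d(g)$ in $\SL_2(p)$ holds between $x,y,t$ in $\Gamma$. Note that $g$ is a primitive root modulo $p$, and that $j=1+p+\cdots+p^{e-1}$ is odd.

We have $d(\lambda)^j=d(g)$ and $(d(\lambda)w)^2=d(-1)$, while (\ref{gcd}) gives $\tau^k=\alpha+\beta\tau^l$. Hence there is a homomorphism $\pi:\Gamma\to\PSL_2(q)$ as in Lemma \ref{recognition}. We verify the three conditions of that lemma.

1. The element $t=h^j$ commutes with $h$. Since $y^p=1$ and $tyt^{-1}=y^{g^2}$, the same two relations hold for every $y_i$. Since $x$ inverts $t$, so does $hx$, and therefore $\delta=(hx)^2$ commutes with $t$. The last defining relation reads $y_k=y_0^\alpha\,\delta\,y_l^\beta$. Lemma \ref{key}, applied to $a=y_0^\alpha$, $b=y_l^\beta$ and $c=y_k$, gives
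\begin{equation}\label{three}
(hx)^2=1,\qquad [y_0,y_l]=1,\qquad y_k=y_0^\alpha y_l^\beta .
\end{equation}

In $\SL_2(p)$ we have $w^2=d(g)^{(p-1)/2}$. So $z=x^2$ equals $h^{j(p-1)/2}=h^n$, and $z^2=1$. The first relation of (\ref{three}) says that $xhx^{-1}=h^{-1}z$. We raise it to the odd power $j$ and get
$$
t^{-1}=xtx^{-1}=t^{-1}z .
$$
Thus $z=1$, and condition a) holds.

2. By (\ref{three}) and Lemma \ref{ascending} the group $U$ is abelian. It is a cyclic $\F_p[X^{\pm1}]$-module, where $X$ acts as conjugation by $h$. By (\ref{three}) it is annihilated by $X^k-\beta X^l-\alpha$. Since $y_j=tyt^{-1}=y^{g^2}$, it is annihilated by $X^j-g^2$ as well. Now (\ref{gcd}) gives $y^{[m]}=1$, and condition b) holds.

3. For $r\in\F_p^\times$ the identity (\ref{bruhat}) takes place in $\SL_2(p)$, and $d(r^{-1})$ is a power of $d(g)$. Hence $xy^rx\in\langle y\rangle\langle t\rangle x\langle y\rangle\subseteq BxU$. As $j$ is odd, the elements $1$ and $g=\lambda^j$ represent the two cosets of $\langle\tau\rangle$ in $\F_q^\times$. So condition c) holds, and $\pi$ is an isomorphism. \qed

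\section{Proof of Theorem A1}

Let $p\geq 11$, and suppose that $\F_q$ has a primitive element $\theta$ with minimal polynomial $X^e+aX+b$. By Lemma \ref{trinomial} this is so for all large $p$. By Theorem \ref{cohen} it is so for all $p$ when $e=3$. Clearly $b\neq 0$. Also $a\neq 0$, because the order of $\theta$ modulo $\F_p^\times$ is $j>e$.

Under an epimorphism of finite cyclic groups every generator lifts to a generator. The group of squares maps onto the group $\F_q^\times/\F_p^\times$, which has odd order $j$. So the group of squares has a generator $\tau\in\theta\,\F_p^\times$. For the same reason $\tau=\lambda^2$ for some primitive element $\lambda$. The minimal polynomial of $\tau$ has the form $X^e-\beta X-\alpha$ with $\alpha\beta\neq 0$, and it divides $X^j-g^2$ because $\tau^j=g^2$. Thus (\ref{gcd}) holds with $k=e$ and $l=1$.

We apply Theorem A2 to the presentation of Theorem \ref{base}. The result has three generators and four relations, and it is efficient by Schur's bound. \qed

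\medskip
{\bf Example.} The polynomial $X^3+2X+2$ is irreducible over $\F_{11}$, and here $j=133=7\cdot 19$. A root $\tau$ satisfies $\tau^7=8\tau^2+7\tau+3$, $\tau^{19}=9(\tau^2+2\tau+2)$ and $\tau^{133}=9$. So $\tau$ has order $665$, and $g=8$. Hence a presentation of $\PSL_2(1331)$ is obtained from one of $\SL_2(11)$ by adding a generator $h$ and the relations
$$
h^{133}=d(8),\qquad h^3yh^{-3}=y^{-2}(hx)^2hy^{-2}h^{-1}.
$$

\section{Two relations with extra consequences}

The first lemma lets one relation prescribe both the exponent and the commutativity of the unipotent subgroup. Its first step is a calculation of the kind used by Higman \cite{Hig} and Mennicke \cite{Men}.

\begin{lemma}\label{exponent}
Let $p$ be an odd prime and $k\geq 2$. Let $y,h$ be elements of a group such that
$$
y_1^{-1}y_0y_1=y_0^{p+1}\quad\hbox{and}\quad y_k=y_1y_0 .
$$
Then $y^p=1$ and $U=\langle y_i:i\in\mathbb Z\rangle$ is abelian.
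\end{lemma}

\begin{proof}
Put $M=p+1$. Since $p$ is odd, $M^p-1=p^2r$ with $r\equiv 1\pmod p$. Let $\sigma$ be the automorphism $v\mapsto h^kvh^{-k}$ of $U$, so that $\sigma(y_i)=y_{i+1}y_i$. Write $a,b,c,d$ for $y_0,y_1,y_2,y_3$. From $a^b=a^M$ we get
\begin{equation}\label{power}
(ba)^s=b^s\,a^{1+M+\cdots+M^{s-1}}\qquad\hbox{for }s\geq 1 .
\end{equation}

1. We show that $a^{p^2r}=1$. Applying $\sigma$ to $a^b=a^M$ gives
$$
(ba)^{cb}=(ba)^M=b^Ma^K,\qquad\hbox{where }K=1+M+\cdots+M^p=1+Mpr .
$$
Since $b^{cb}=b^M$, this means that $a^{cb}=a^K$. Now conjugate $a^b=a^M$ by $cb$. The result is $a^{KM^M}=a^{KM}$, so $a$ has finite order dividing $KM(M^p-1)$. This order is prime to $K$ and to $M$, because $a$ is conjugate to $a^K$ and to $a^M$. Hence it divides $M^p-1=p^2r$.

2. We show that $v=a^{p^2}$ is trivial. We have
$$
1+M+\cdots+M^{p^2-1}=pr\,(1+M^p+\cdots+M^{p(p-1)})\equiv 0\pmod{p^2r},
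$$
so (\ref{power}) gives $\sigma(v)=b^{p^2}=v_1$. Since $v^r=1$ and $K\equiv 1\pmod r$, we have $v^{cb}=v$. Hence $(v^M)^{cb}=v^M=v^b$, that is, $(v^M)^c=v$. Applying $\sigma$ we obtain $(v_1^M)^{dc}=v_1$. On the other hand, conjugating $v^{cb}=v$ by $h$ gives $v_1^{dc}=v_1$. So $v_1^M=v_1$, and $v^p=1$. As $p$ is prime to $r$, it follows that $v=1$.

3. Put $z=a^p=[a,b]$ and $Z=\langle z_i:i\in\mathbb Z\rangle$. We show that $Z$ is central in $U$. By step 2 we have $z^p=1$, and (\ref{power}) gives $\sigma(z_0)=z_1z_0^r=z_1z_0$. Moreover $z^b=z^M=z$ and $a^{b^p}=a^{M^p}=a$. So for $s=1$ it is true that $z_i$ commutes with $y_{i'}$ whenever $|i-i'|\leq s$.

Assume this for some $s\geq 1$, and apply $\sigma$ to $[z_0,y_s]=[y_0,z_s]=1$. We get
$$
[z_1z_0,\ y_{s+1}y_s]=[y_1y_0,\ z_{s+1}z_s]=1 .
$$
With the assumption, this yields $[z_0,y_{s+1}]=[y_0,z_{s+1}]=1$. By induction $Z$ is central.

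4. We show that $Z=1$. By Lemma \ref{ascending}, applied in $\langle y,h\rangle/Z$, the group $U/Z$ is abelian. Let $f=X^k-X-1$ and $\Lambda=\F_p[X]/(f)$. Both $U/Z$ and $Z$ are cyclic $\Lambda$-modules, where $X$ acts as conjugation by $h$. The commutator map is bilinear on $U/Z$, so there is a homomorphism of abelian groups
$$
\kappa:\Lambda\otimes\Lambda=\F_p[X_1,X_2]/(f(X_1),f(X_2))\to Z,\qquad X_1^iX_2^{i'}\mapsto[y_i,y_{i'}] .
$$
It is onto, as $z_i=[y_i,y_{i+1}]$. It carries multiplication by $X_1X_2$ to the action of $X$. Therefore $\kappa$ vanishes on the ideal generated by
$$
f(X_1X_2)=(1+X_1)(1+X_2)-X_1X_2-1=X_1+X_2 .
$$
If $X_1+X_2$ were not a unit, then $f$ would have roots $\xi$ and $-\xi$ in $\overline{\F}_p$. Then $1-\xi=(-\xi)^k=\pm(1+\xi)$, which is impossible because $\xi\neq 0$ and $p$ is odd. So $\kappa=0$ and $Z=1$.
\end{proof}

The second lemma shows that a further relation of the unipotent subgroup can be inserted into the Bruhat relation (\ref{bruhat}) and recovered afterwards.

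\begin{lemma}\label{perturbed}
Let $x,h$ be elements of a group with $xhx^{-1}=h^{-1}$. Let $U$ be an abelian subgroup that is normalised by $h$, and let $k$ be an integer such that $b_k=b_0b_1$ for all $b\in U$. If $a,v\in U$ satisfy
$$
xvx^{-1}=axa,
$$
then $v=a^{-1}$ and $(ax)^3=x^2$.
\end{lemma}

\begin{proof}
We use $h^ix=xh^{-i}$ throughout. Conjugating the given relation by $h^{-i}$ yields
$$
xv_ix^{-1}=a_{-i}\,xh^{2i}a_{-i}.
$$
So $v_0v_1=v_k$ becomes
$$
a\,x\,a\,a_{-1}\,xh^2a_{-1}=a_{-k}\,xh^{2k}a_{-k}.
$$
We substitute $a=a_{-k}a_{1-k}$ for the first factor, $a_{-1}=a_{-1-k}a_{-k}$ for the last factor, and $aa_{-1}=a_{k-1}$ in the middle. This gives
$$
x\,a_{k-1}\,xh^2=a_{1-k}^{-1}\,xh^{2k}a_{-1-k}^{-1}.
$$
Multiply by $h^{k-1}$ on the left and by $h^{-1-k}$ on the right. The left side becomes $xh^{1-k}a_{k-1}h^{k-1}x=xax$. The right side becomes $a^{-1}h^{k-1}xh^{k-1}a^{-1}=a^{-1}xa^{-1}$. Thus $axaxa=x$. It follows that $(ax)^3=x^2$, and that $xa^{-1}x^{-1}=axa=xvx^{-1}$.
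\end{proof}

\section{Proof of Theorem B}

By Theorem \ref{base} we may assume that $q$ is not a prime. Since $q\not\equiv 1\pmod 4$, the number $n$ is odd.

We choose the primitive element $\lambda$ so that $1+\tau=\tau^k$ for some integer $k\geq 2$. If $q$ is even, any $\lambda$ will do. If $q\equiv 3\pmod 4$, then $q=27$ or $q\geq 243$. Theorem \ref{bcst} then provides $\lambda$ such that $-(1+\lambda^2)$ is primitive, and so $1+\lambda^2$ is a non-zero square.

For $p=2$ put $N=n$. For odd $p$ let $N$ be the order of the unit $X$ in the finite ring $\F_p[X]/(X^k-X-1)$. Write $2s+1$ for the odd part of $N$, which is a multiple of $n$. Let $\Gamma$ be the group with generators $x,y,h$ and the relations
\begin{align}
y_k&=y_1y_0,\label{r1}\\
xh^sx^{-1}&=h^{s+1},\label{r2}\\
x\,(y\,y^{[m]})\,x^{-1}&=y^{-1}xy^{-1},\label{r3}
\end{align}
together with
\begin{equation}\label{r4}
y^2=h^n\ \hbox{ if }p=2,\qquad\qquad y_1^{-1}y_0y_1=y_0^{p+1}\ \hbox{ if $p$ is odd}.
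\end{equation}
Relations such as (\ref{r2}) and $y^2=h^n$ are familiar from Neumann's presentations of metacyclic groups \cite{Neu}.

The element $-\lambda$ has order $n$ in both cases. Hence $w,u(1),d(-\lambda)$ satisfy the four relations, where (\ref{r3}) is (\ref{bruhat}) with $r=1$. So $\Gamma$ maps onto $\SL_2(q)$.

1. We claim that a power $\varepsilon$ of $h$ that commutes with $y$ is trivial. Such an element commutes with every $y_i$, and $x\varepsilon^sx^{-1}=\varepsilon^{s+1}$ by (\ref{r2}). So the left side of (\ref{r3}) commutes with $\varepsilon^{s(s+1)}$, whereas the right side conjugates it to $\varepsilon^{(s+1)^2}$. Hence $\varepsilon^{s+1}=1$. Its conjugate $\varepsilon^s$ is trivial too, and $\varepsilon=1$.

2. We show that $h^N=y^p=1$ and that $U=\langle y_i:i\in\mathbb Z\rangle$ is abelian. If $p=2$, then $h^n=y^2$ commutes with $y$, so it is trivial by step 1. By (\ref{r1}) the elements $y_0$, $y_1$ and $y_1y_0$ all have square $1$. Thus $[y_0,y_1]=1$, and Lemma \ref{ascending} applies. If $p$ is odd, Lemma \ref{exponent} shows that $U$ is a quotient of the module $\F_p[X]/(X^k-X-1)$. So $h^N$ commutes with $y$, and it is trivial by step 1.

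3. By (\ref{r2}) the elements $h^s$ and $h^{s+1}$ have the same finite order. So the order of $h$ is prime to $s(s+1)$. In particular it is odd, and $h^{2s+1}=1$. Now (\ref{r2}) says that $x$ inverts $h^s$, and therefore $x$ inverts $h$.

4. We apply Lemma \ref{perturbed} to (\ref{r3}), with $a=y^{-1}$ and $v=y\,y^{[m]}$. It gives
$$
y^{[m]}=1,\qquad (y^{-1}x)^3=x^2 .
$$
By the first of these relations $h^n$ commutes with $y$, so $h^n=1$ by step 1. By the second $x^2$ commutes with $y$. It commutes with $h$ by step 3, so it is central in $\Gamma$.

In $\Gamma/\langle x^2\rangle$ relation (\ref{r3}) and its inverse read $xyx=y^{-1}xy^{-1}$ and $xy^{-1}x=yxy$. Every coset of $\langle\tau\rangle$ in $\F_q^\times$ contains $1$ or $-1$. Thus Lemma \ref{recognition} applies, and $\Gamma/\langle x^2\rangle\simeq\PSL_2(q)$.

5. If $p=2$, then (\ref{r3}) reads $xyx^{-1}=y^{-1}xy$. So $x$ is conjugate to $y$, whence $x^2=1$ and $\Gamma\simeq\SL_2(q)$. If $p$ is odd, we note that (\ref{r1}), (\ref{r2}) and (\ref{r3}) kill $y$, $h$ and $x$ in turn in the abelianisation. So $\Gamma$ is a perfect central extension of $\PSL_2(q)$. It maps onto the universal central extension $\SL_2(q)$, and hence $\Gamma\simeq\SL_2(q)$. \qed

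\end{document}
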